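\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bdim}{\overline{\dim}_B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Entropy and homoclinic classes for Liouville flows]{Entropy and homoclinic classes for Liouville flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B40; Secondary: 37C29, 37C45, 53D35}
\keywords{Liouville domain, Topological entropy, Homoclinic class, Flow.}

\begin{document}

\begin{abstract}
We prove that the skeleton of a Liouville domain of dimension $2n$ has box
dimension at most $n$ plus the entropy of the Liouville flow. Hence the entropy
is at least $1$ whenever cohomology prevents the domain from being Weinstein,
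and in dimension four the skeleton then contains a nontrivial homoclinic class.
These results are sharp and also hold for cobordisms.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
A basic problem in symplectic topology is to decide how simple the flow of a
given Liouville domain can be. The simplest flows are the gradient-like ones.
They define the {\em Weinstein domains}, which have the homotopy type of a
complex of half their dimension \cite{ce}. McDuff \cite{mc} showed that not
every Liouville domain is of this kind, by constructing a four-dimensional one
with disconnected boundary. More examples were obtained by Geiges \cite{ge} from
Lie groups, by Mitsumatsu \cite{mi} from Anosov flows, by Massot, Niederkr\"uger
and Wendl \cite{mnw} from number fields and by Huang \cite{hu} from toral
automorphisms. All of them are modelled on systems with some hyperbolicity.
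Other constructions, based on taut foliations \cite{ma} or, for cobordisms, on
an $h$-principle \cite{em}, do not describe the flow. One is thus led to ask if
the topology forces the flow to be chaotic. Could a domain with disconnected
boundary, for instance, have a Liouville flow of zero entropy?

The results we know in this direction concern invariant manifolds. Arnaud and
Fejoz \cite{af} proved that a smooth closed invariant submanifold of a
conformally symplectic system is isotropic if its entropy is small. Hozoori
\cite{ho} characterized Mitsumatsu's examples as those four-dimensional
domains whose skeleton is a three-manifold which is transverse and
$C^1$-persistent. In general, however, the skeleton is only a compact set and
need not have a dominated splitting. In this note we answer the question in
every dimension, with no hypothesis on the skeleton and with the optimal
constant. The precise statements require some definitions.

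All manifolds and forms are of class $C^\infty$. A {\em Liouville cobordism} is a
compact connected manifold $W$ of dimension $2n$, with boundary
$\partial_-W\sqcup\partial_+W$, together with a $1$-form $\lambda$ satisfying
two conditions. First, $\omega=d\lambda$ is symplectic. Second, the vector field
$Z$ defined by $\iota_Z\omega=\lambda$ is transverse to the boundary, pointing
inward along $\partial_-W$ and outward along $\partial_+W$. We speak of a
{\em Liouville domain} if $\partial_-W=\emptyset$. The flow $Z_t$ of $Z$ is the
{\em Liouville flow}, and it satisfies $Z_t^*\omega=e^t\omega$.

The {\em core} $C$ is the set of points whose positive orbit stays in $W$, and
$\Lambda\subset C$ is the set of points whose whole orbit does. For a domain
these sets coincide. They form the {\em skeleton}, which is a Lyapunov stable
set of $-Z$. We write $h(Z)$ for the topological entropy of $Z_1|_\Lambda$ (zero
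if $\Lambda$ is empty) and $P(T)$ for the number of periodic orbits of period at
most $T$. By the {\em homoclinic class} of a hyperbolic periodic orbit we mean
the closure of the set of transverse intersections of its stable and unstable
manifolds. We call it {\em nontrivial} when it is larger than the orbit itself.

The {\em upper box dimension} $\bdim A$ of a compact set $A$ is the infimum of
those $s$ such that $A$ can be covered by $\eta^{-s}$ balls of radius $\eta$ for
all small $\eta$. We denote by $\cd(W,\partial_-W)$ the largest $k$ such that
$H^k(W,\partial_-W;G)\neq0$ for some local system $G$. (We set it equal to
$-\infty$ if there is no such $k$, and $\bdim\emptyset=-\infty$.) This number is
at most $n$ for a Weinstein cobordism. It is at least $2n-1$ if $\partial_+W$ is
disconnected, because
$H^{2n-1}(W,\partial_-W;\R)\cong H_1(W,\partial_+W;\R)$.

Our results are the following.

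\begin{theorem}
\label{ThA}
Every Liouville cobordism of dimension $2n$ satisfies
$$
\cd(W,\partial_-W)\leq\bdim C\leq n+h(Z).
$$
In particular $h(Z)\geq1$ if $\cd(W,\partial_-W)>n$, and $h(Z)\geq n-1$ if
$\partial_+W$ is disconnected.
\end{theorem}

\begin{theorem}
\label{ThB}
If a four-dimensional Liouville cobordism has $\bdim C>2$, then $\Lambda$
contains a nontrivial homoclinic class and
$$
\liminf_{T\to\infty}\frac1T\log P(T)\geq\bdim C-2.
$$
This applies whenever $\cd(W,\partial_-W)=3$, and the growth rate is then at
least $1$.
\end{theorem}

The constant in the first theorem and the dimension in the second cannot be
improved, as the domains of \cite{mnw} show.

\begin{proposition}
\label{sharp}
For all $0\leq j\leq n-1$ there is a Liouville domain of dimension $2n$ with
$\cd(W,\emptyset)=n+j$ and $h(Z)=j$. For all $n\geq3$ there is one with
disconnected boundary whose flow has neither zeroes nor periodic orbits.
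\end{proposition}

Thus no deformation of the Liouville form can remove the chaos from the above
examples. To our knowledge even the positivity of $h(Z)$ under these topological
hypotheses is new. We do not prove that $h(Z)<1$ makes a domain Weinstein up to
homotopy, only that it removes every cohomological obstruction. Our argument
also uses the $C^\infty$ regularity in an essential way.

The plan of the proof is taken from the work of Arbieto, Morales and Lopez
\cite{aml} on sectional-hyperbolic Lyapunov stable sets. A comparison of volumes
bounds the entropy from below, the structure of the flow makes measures of
positive entropy hyperbolic, and such measures yield homoclinic classes. In
\cite{aml} the comparison is the inequality of \cite{cch}, which requires a
dominated splitting. Here we use Yomdin's reparametrizations \cite{y2},
\cite{gr} instead, and the identity $Z_t^*\omega=e^t\omega$ replaces both the
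sectional expansion and the star property. The idea of playing Yomdin's theory
against the conformal factor is due to \cite{af}.

\section{Proof}

\noindent
We first work with maps. Let $(M,\omega)$ be a symplectic manifold of dimension
$d=2n$, let $U\subset M$ be open and let $f:U\to M$ be a $C^\infty$ embedding
such that
$$
f^*\omega=a\,\omega,\qquad 0<a<1.
$$
Fix a compact set $K\subset U$. Denote by $C(K)$ the set of points whose
negative orbit is defined and contained in $K$, and by $h$ the topological
entropy of $f$ on the maximal invariant subset of $K$.

We regard $M$ as a closed submanifold of some $\R^N$ and use Euclidean norms.
Choose a compact neighbourhood $K'\subset U$ of $K$ in $M$ and a compactly
supported $C^\infty$ map $F:\R^N\to\R^N$ equal to $f$ on a neighbourhood of $K'$
in $M$. Put
$$
L=\max\{1,\sup\|DF\|\},\qquad b=\sup_{K'}\|\omega\|,
$$
and, for $T\in\mathbb{N}$,
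\begin{align*}
K_T&=\{x:F^t(x)\in K\text{ for }0\leq t\leq T\},\\
B_T(x,\delta)&=\{y:|F^t(y)-F^t(x)|\leq\delta\text{ for }0\leq t\leq T\}.
\end{align*}
Then $C(K)\subset F^T(K_T)$ for every $T$. We write $I=[0,1]^d$ and
$\|u\|_r=\max_{1\leq s\leq r}\sup\|D^su\|$. By {\em subdividing} a map defined
on $I$ we mean cutting $I$ into congruent cubes and precomposing the map with
the homotheties of $I$ onto them.

The entropy enters through the following standard count.

\begin{lemma}
\label{count}
Given $\delta,\gamma>0$, for all large $T$ the set $K_T$ is covered by at most
$e^{(h+\gamma)T}$ sets $B_T(x,\delta)$ with $x\in K_T$.
\end{lemma}

\begin{proof}
Otherwise there are, along a sequence $T\to\infty$, $(T,\delta)$-separated sets
$E_T\subset K_T$ with more than $e^{(h+\gamma)T}$ points. Let $\mu$ be a weak*
accumulation point of
$$
\frac{1}{T\,\#E_T}\sum_{x\in E_T}\sum_{t=0}^{T-1}\delta_{F^t(x)}.
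$$
Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{wa}, applied
to $F$ on a large ball, shows that $\mu$ is invariant and
$h_\mu(F)\geq h+\gamma$. But the support of $\mu$ is an invariant subset of $K$,
so $h_\mu(F)\leq h$.
\end{proof}

Next we recall the algebraic lemma of Yomdin and Gromov \cite{gr}; see
\cite{bu}, \cite{pw} for complete proofs. The {\em complexity} of a
semialgebraic set is a bound for the number and the degrees of the polynomials
defining it. (The lemma is often stated for open cubes. Applying that version
with $r+1$ gives the one below.)

\begin{lemma}
\label{alg}
Let $r\geq1$. Every compact semialgebraic set $A\subset[-1,1]^D$ of dimension at
most $k$ is the union of the images of at most $\kappa$ maps
$\psi:[0,1]^k\to A$ of class $C^r$ with $\|\psi\|_r\leq1$. The number $\kappa$
depends only on $r$, $k$, $D$ and the complexity of $A$.
\end{lemma}

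It allows us to parametrize dynamical balls. The argument is Yomdin's \cite{y2},
and we give it because we need to control both ends of the orbit segment.

\begin{lemma}
\label{charts}
Given $\gamma>0$ and $r\geq2$ there are $p\in\mathbb{N}$ and $\delta,c>0$ with
the following property. If $T$ is a multiple of $p$ and $x\in K_T$, then
$M\cap B_T(x,\delta)$ is covered by the images of at most
$c\,(e^\gamma L^{d/r})^T$ maps $\sigma:I\to M$ of class $C^r$ such that
$$
\|D\sigma\|\leq1,\qquad\|F^T\circ\sigma\|_r\leq1,\qquad
F^t(\sigma(I))\subset K'\quad(0\leq t\leq T).
$$
\end{lemma}

\begin{proof}
The constants $c_i\geq1$ below depend only on $r$, $d$ and $N$. We claim that,
if $u:I\to\R^N$ is $C^r$ and $\|D^ru\|\leq1$, then $\{|u|\leq1\}$ is covered by
the images of at most $c_1$ maps $\psi:I\to I$ with $\|D\psi\|\leq1$ and
$\|u\circ\psi\|_r\leq1$.

Indeed, write $u=P+R$, where $P$ is the Taylor polynomial of degree $r-1$ at the
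origin. Then $|R|\leq c_2$ and $\|R\|_r\leq c_2$. Applying Lemma \ref{alg} to
$$
\{(y,P(y)/(1+c_2)):y\in I,\ |P(y)|\leq1+c_2\}
$$
we cover $\{|u|\leq1\}$ by a bounded number of maps $\psi$ with
$\|\psi\|_r\leq1$ and $\|P\circ\psi\|_r\leq1+c_2$. The chain rule gives
$\|u\circ\psi\|_r\leq c_3$, and a bounded subdivision proves the claim.

Let $p$ be an integer, to be fixed later, and put $g=F^p$. Take $\delta\leq1$ so
small that $G(v)=\delta^{-1}g(\delta v)$ satisfies $\|G\|_r\leq L^p$ and that
$K'$ contains every point of $M$ within distance $L^p(1+\sqrt d)\delta$ of $K$.
Let $T=pm$, $x\in K_T$ and $B=M\cap B_T(x,\delta)$. We construct, for
$0\leq j\leq m$, a family $\Sigma_j$ of maps $\sigma:I\to M$ whose images meet
$B$ and together cover it, and which satisfy
$$
\|D\sigma\|\leq1,\qquad\|g^j\circ\sigma\|_r\leq\delta.
$$

By compactness of $K$ there is such a family $\Sigma_0$ with at most $c$
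elements, where $c$ does not depend on $x$ or $T$. Given $\sigma\in\Sigma_j$
with $j<m$, consider
$$
u=\delta^{-1}\big(g^{j+1}\circ\sigma-g^{j+1}(x)\big).
$$
Up to an additive constant this is $G\circ(\delta^{-1}g^j\circ\sigma)$, so
$\|u\|_r\leq c_4L^p$. After a subdivision into
$\lceil(c_4L^p)^{1/r}\rceil^d$ cubes we have $\|D^ru\|\leq1$, and the claim
applies to each piece. Since $|u|\leq1$ on $\sigma^{-1}(B)$, this set is covered
by at most $c_5L^{pd/r}$ maps $\psi:I\to I$ with $\|D\psi\|\leq1$ and
$\|g^{j+1}\circ\sigma\circ\psi\|_r\leq\delta$. The maps $\sigma\circ\psi$ whose
images meet $B$ form $\Sigma_{j+1}$.

Therefore $\#\Sigma_m\leq c\,(c_5L^{pd/r})^m$, which is the required bound if
$p$ is chosen with $c_5\leq e^{\gamma p}$. Finally let $\sigma\in\Sigma_m$. For
each $j$ its image lies in that of an element of $\Sigma_j$, so $g^j(\sigma(I))$
is within $(1+\sqrt d)\delta$ of $g^j(x)$. Hence $F^t(\sigma(I))$ is within
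$L^p(1+\sqrt d)\delta$ of $F^t(x)\in K$ for $0\leq t\leq T$. As
$F(K')\subset M$, induction on $t$ shows that these sets lie in $K'$.
\end{proof}

The next lemma is a finite-time form of the symmetry of the Lyapunov spectrum of
conformally symplectic systems \cite{wl}. We denote by
$s_1(A)\geq s_2(A)\geq\cdots$ the singular values of a linear map $A$.

\begin{lemma}
\label{pair}
There is $c>0$ such that, for every $y\in K'$ and every linear map
$A:\R^d\to T_yM$,
$$
s_i(A)\,s_{d+1-i}(A)\leq c\,\|A^*\omega\|,\qquad1\leq i\leq d.
$$
\end{lemma}

\begin{proof}
Write $\omega(v,w)=\langle\Omega v,w\rangle$ on $T_yM$. The norm of
$\Omega^{-1}$ is bounded on $K'$. Put $j=d+1-i$. We can assume that $s_i$ and
$s_j$ are positive. Let $E_i$ and $E_j$ be the images under $A$ of the spans of
its first $i$ and first $j$ right singular vectors. Since $i+j>d$, there is a
unit vector $v\in E_i$ with $\Omega v\in E_j$. Thus $v=Av'$ and $\Omega v=Aw'$
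with $|v'|\leq1/s_i$ and $|w'|\leq|\Omega v|/s_j$. Then
$$
|\Omega v|^2=\omega(v,\Omega v)=A^*\omega(v',w')
\leq\frac{\|A^*\omega\|\,|\Omega v|}{s_is_j},
$$
and so $s_is_j\leq\|\Omega^{-1}\|\,\|A^*\omega\|$.
\end{proof}

We deduce that a chart on which $\omega$ is of order $\eta$ looks at most
$n$-dimensional at scale $\eta$. The proof follows that of Yomdin's quantitative
Sard theorem \cite{y1}. We write $A_\eta$ for the $\eta$-neighbourhood of $A$ in
$\R^N$.

\begin{lemma}
\label{thin}
For every $r\geq2$ there is $c>0$ such that, if $0<\eta\leq1$ and $u:I\to K'$ is
a $C^r$ map with $\|u\|_r\leq1$ and $\|u^*\omega\|\leq b\eta$, then
$$
\vol\big(u(I)_\eta\big)\leq c\,\eta^{N-n-d/r}.
$$
\end{lemma}

\begin{proof}
The constants $c_i$ below depend neither on $u$ nor on $\eta$. Subdividing $u$
into $\lceil\eta^{-1/r}\rceil^d$ pieces preserves the hypotheses and gives
$\|D^ru\|\leq\eta$. So it suffices to prove
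$\vol(u(I)_\eta)\leq c_1\eta^{N-n}$ under this additional assumption.

The Taylor polynomial $P$ of degree $r-1$ of $u$ now satisfies
$|u-P|\leq c_2\eta$ and $\|Du-DP\|\leq c_2\eta$. Let $\Delta$ be the product of
$I$ with the closed unit ball of $\R^N$, and define
$$
Q:\Delta\to\R^N,\qquad Q(y,v)=P(y)+(1+c_2)\eta\,v.
$$
Then $u(I)_\eta\subset Q(\Delta)$. The largest factor by which $DQ$ multiplies
the volume of an $N$-plane is
$$
J=\det\big(DP\,DP^{\mathsf T}+(1+c_2)^2\eta^2\,\mathrm{Id}\big)^{1/2}.
$$
Put $s_i=s_i(Du)$. Since $DP$ has rank at most $d$ and
$s_i(DP)\leq s_i+c_2\eta$, we get
\begin{equation}
\label{jac}
J\leq c_3\,\eta^{N-d}\prod_{i=1}^d(s_i+\eta).
\end{equation}
By Lemma \ref{pair} and $s_i\leq1$ we have
$(s_i+\eta)(s_{d+1-i}+\eta)\leq c_4\eta$. Grouping the factors of \eqref{jac} in
$n$ such pairs yields $J\leq c_5\eta^{N-n}$.

Select in each nonempty fibre of $Q$ its smallest point in the lexicographic
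order, and let $S$ be the set of selected points. By the Tarski--Seidenberg
theorem \cite{bcr}, $S$ and its closure are semialgebraic, with complexity
bounded independently of the coefficients of $Q$. Their dimension is at most
$N$, because $Q$ is injective on $S$. By Lemma \ref{alg}, $S$ is covered by at
most $c_6$ maps $\psi:[0,1]^N\to\Delta$ with $\|D\psi\|\leq1$. Since
$Q(\Delta)=Q(S)$, we conclude that
$$
\vol Q(\Delta)\leq\sum_\psi\int|\det D(Q\circ\psi)|\leq c_5c_6\,\eta^{N-n}.
\qedhere
$$
\end{proof}

Putting these estimates together we obtain the entropy bound. It may be compared
with the dimension estimate of Douady and Oesterl\'e \cite{do}, which involves
expansion rates in place of the entropy.

\begin{corollary}
\label{dim}
We have $\bdim C(K)\leq n+h/|\log a|$.
\end{corollary}

\begin{proof}
Fix $\gamma>0$ and $r\geq2$, and take $p$ and $\delta$ from Lemma \ref{charts}.
Let $T$ be a large multiple of $p$ and put $\eta=a^T$. By Lemmas \ref{count} and
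\ref{charts}, the set $C(K)\subset F^T(K_T)$ is covered by the images of at most
$c\,(e^{h+2\gamma}L^{d/r})^T$ maps $u=F^T\circ\sigma:I\to K'$ with
$\|u\|_r\leq1$. The first $T$ iterates of $\sigma(I)$ stay in $K'$, so
$u^*\omega=a^T\sigma^*\omega$. As $\|D\sigma\|\leq1$, this gives
$\|u^*\omega\|\leq b\eta$. Then Lemma \ref{thin} yields
$$
\vol\big(C(K)_\eta\big)\leq c'\,(e^{h+2\gamma}L^{d/r})^T\,\eta^{N-n-d/r}
$$
with $c'$ independent of $T$.

A set $A\subset\R^N$ is covered by at most a constant times
$\eta^{-N}\vol(A_\eta)$ balls of radius $\eta$, and the upper box dimension can
be computed along a geometric sequence of radii. Therefore
$$
\bdim C(K)\leq n+\frac dr+\frac{h+2\gamma+(d/r)\log L}{|\log a|}.
$$
Since $L$ depends on neither $r$ nor $\gamma$, we can let $r\to\infty$ and
$\gamma\to0$.
\end{proof}

We return to Liouville cobordisms. The following lemma shows that the core
cannot be too small.

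\begin{lemma}
\label{top}
Every Liouville cobordism satisfies $\cd(W,\partial_-W)\leq\bdim C$.
\end{lemma}

\begin{proof}
Let $\varphi_T:W\to W$ follow $-Z$ for time $T$, stopping when $\partial_-W$ is
reached. By transversality this is a continuous deformation of the identity
which fixes $\partial_-W$. Its image
$$
Y_T=\partial_-W\cup\{x:Z_t(x)\in W\text{ for }0\leq t\leq T\}
$$
is compact and decreases to $Y=\partial_-W\cup C$ as $T\to\infty$.

Let $G$ be a local system, and use sheaf cohomology \cite{br}. Since $\varphi_T$
is homotopic to the identity and takes values in $Y_T$, the restriction
$H^k(W,\partial_-W;G)\to H^k(Y_T,\partial_-W;G)$ is injective for every $T$. By
continuity and excision, the direct limit of the latter groups is
$$
H^k(Y,\partial_-W;G)=H^k(C,C\cap\partial_-W;G).
$$
So $H^k(W,\partial_-W;G)$ injects into this group, which vanishes if $k$ exceeds
the covering dimension of $C$. The covering dimension is at most the Hausdorff
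dimension \cite{hw}, hence at most $\bdim C$.
\end{proof}

It remains to quote Katok's horseshoe theorem \cite{ka}, in the version for
flows due to Lian and Young \cite{ly}. A {\em horseshoe} is here a hyperbolic set
without zeroes which is a suspension of a transitive subshift of finite type
with positive entropy. It lies in a nontrivial homoclinic class, and the
exponential growth rate of its periodic orbits equals its entropy.

\begin{lemma}
\label{katok}
Consider a smooth vector field on a closed manifold, possibly with zeroes. Let
$\mu$ be an ergodic measure of its flow with entropy $h_\mu>0$ and exactly one
zero Lyapunov exponent, counted with multiplicity. Then for every $\epsilon>0$
the flow has a horseshoe with entropy greater than $h_\mu-\epsilon$.
\end{lemma}

The results announced in the introduction now follow.

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $M$ be the completion of $W$, obtained by attaching the positive half of the
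symplectization of $\partial_+W$ and the negative half of that of $\partial_-W$.
The Liouville flow is complete on $M$, and an orbit which leaves $W$ never
returns. Take $f=Z_{-1}$, $U=M$ and $K=W$. Then $a=e^{-1}$, $C(K)=C$ and
$h=h(Z)$. The two inequalities are Lemma \ref{top} and Corollary \ref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
By Theorem \ref{ThA} we have $h(Z)\geq\bdim C-2>0$. Given $0<\epsilon<h(Z)$, the
variational principle provides an ergodic measure $\mu$ of the flow on $\Lambda$
with $h_\mu>h(Z)-\epsilon$. Let $\chi_1\geq\chi_2\geq\chi_3\geq\chi_4$ be its
Lyapunov exponents for $-Z$. Lemma \ref{pair} applied to $DZ_{-T}$ gives
$\chi_1+\chi_4\leq-1$ and $\chi_2+\chi_3\leq-1$. Both are equalities, since
$Z_{-T}$ multiplies the volume form $\omega^2$ by $e^{-2T}$.

As $h_\mu>0$, Ruelle's inequality \cite{ru} gives $\chi_1>0$. Moreover $\mu$ is
not supported on a zero of $Z$, so the flow direction has exponent $0$. This
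exponent must be $\chi_2$, because $\chi_4\leq\chi_3\leq-1/2$. The spectrum is
therefore
$$
\chi_1>0>-1>-1-\chi_1,
$$
with a single zero exponent.

Multiply $Z$ by a compactly supported smooth function on the completion which
equals $1$ on $W$, and regard the result as a vector field on the double of a
large compact region. Every orbit not contained in $W$ accumulates on a zero, in
the future or in the past. Hence every horseshoe of this field lies in
$\Lambda$, and so does its homoclinic class. By Lemma \ref{katok} there is a
horseshoe with entropy greater than $h(Z)-2\epsilon$. Letting $\epsilon\to0$ we
obtain the bound for $P(T)$. The last assertion follows from Lemma \ref{top}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $j=0$ take the disc cotangent bundle of the torus $\mathbb{T}^n$. For
$j\geq1$ put $m=j+1$. We recall the construction of \cite{mnw}.

Let $\mathbb{K}$ be a totally real number field of degree $m$, with embeddings
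$\tau_1,\dots,\tau_m$. They map its ring of integers to a lattice
$\Gamma\subset\R^m$. By Dirichlet's theorem the vectors $(\log\tau_i(u))_i$,
with $u$ a totally positive unit, form a lattice in
$H=\{t\in\R^m:\sum t_i=0\}$. Let $V$ be the quotient of $H\times\R^m$ by the
translations $\theta\mapsto\theta+\gamma$, $\gamma\in\Gamma$, and the maps
$$
(t_i,\theta_i)\mapsto\big(t_i+\log\tau_i(u),\ \theta_i/\tau_i(u)\big).
$$
It is a closed orientable manifold of dimension $2m-1$, on which the forms
$dt_i$ and $e^{t_i}d\theta_i$ are well defined. On $\R\times V$ set
$$
\lambda=s\,e^{t_1}d\theta_1+\sum_{i=2}^me^{t_i}d\theta_i.
$$
In the local coordinates $p_1=se^{t_1}$, $p_i=e^{t_i}$ $(i\geq2)$ and $\theta_i$
we have $\lambda=\sum p_i\,d\theta_i$. So $d\lambda$ is symplectic and the
Liouville flow is
$$
\dot s=ms,\qquad\dot t=(1-m,1,\dots,1),\qquad\dot\theta=0.
$$

Take the product with $T^*\mathbb{T}^{n-m}$ and its canonical form, and denote
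the fibre coordinate by $\xi$. Then $W=\{s^2+|\xi|^2\leq1\}$ is a Liouville
domain of dimension $2n$. It retracts onto its skeleton
$V\times\mathbb{T}^{n-m}$, a closed manifold of dimension $n+j$, so
$\cd(W,\emptyset)=n+j$. On the skeleton the time-one map multiplies
$e^{t_i}d\theta_i$ by $e$ for $i\geq2$, contracts $e^{t_1}d\theta_1$, and
preserves the forms $dt_i$ and the invariant forms of $\mathbb{T}^{n-m}$. The
positive exponents of any invariant measure thus add up to $j$, and Ruelle's
inequality gives $h(Z)\leq j$. Equality follows from Theorem \ref{ThA}.

Finally let $m=n\geq3$. Then $W=[-1,1]\times V$ has disconnected boundary and
$Z$ has no zeroes. A periodic orbit would give a unit $u$ with
$\tau_1(u)\neq\tau_2(u)=\dots=\tau_m(u)$. But every value occurs exactly
$[\mathbb{K}:\mathbb{Q}(u)]$ times among the $\tau_i(u)$, which forces $m-1=1$.
Hence there are no periodic orbits.
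\end{proof}

\end{document}
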